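\documentclass[twocolumn,amsmath,amssymb,10pt,aps]{revtex4}
\usepackage[utf8]{inputenc}

\newcommand{\ot}{\otimes}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\id}{{\rm id}}
\newcommand{\one}{\mathbb{I}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\def\<{\langle}
\def\>{\rangle}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Example}{Example}

\begin{document}

\title{\textbf{Necessary and sufficient conditions for a Nakajima-Zwanzig memory kernel}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Legitimate pairs give a sufficient condition for a memory kernel to generate completely positive and trace-preserving evolution. We obtain necessary and sufficient conditions for a stronger property: that the kernel is the exact Nakajima-Zwanzig kernel of a time-independent Hamiltonian. An analytic kernel has such a model with finite energy moments if and only if its Choi eigenvalues are squares and a single linear equation, a two-time version of trace preservation, is solvable. No assumption on the Kraus rank is needed. We show that smooth legitimate pairs with nondegenerate jumps have exact Hamiltonian models, whereas some simple semi-Markov evolutions have none, and we find the sharp thresholds in the Kraus rank above which a model exists generically.
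\end{abstract}

\maketitle

{\em Introduction.} --- A quantum system in contact with an environment evolves according to a dynamical map $\rho\to\Lambda(t)[\rho]$, which in practice is specified by a master equation \cite{Breuer}. Such equations are often postulated or fitted, so one needs to know which of them can describe a physical process.

Without memory the answer is complete. Consider a $d$-level system and a Hermitian basis $\sigma_0=\one,\sigma_1,\ldots$ of the matrix algebra $M_d$, with $\Tr\,\sigma_j\sigma_k=d\,\delta_{jk}$. Any map which preserves Hermiticity and annihilates the trace can be written as
\begin{equation*}
\cL[\rho]=-i[H_0,\rho]+\sum_{j,k\geq1}\gamma_{jk}\big(\sigma_j\rho\sigma_k-\tfrac12\{\sigma_k\sigma_j,\rho\}\big),
\end{equation*}
where $\gamma=\gamma[\cL]$ is its Kossakowski matrix. We call $\cL$ Hamiltonian if $\gamma=0$. The semigroup $e^{\cL t}$ is completely positive (CP) and trace-preserving (CPTP) iff $\gamma\geq0$ \cite{GKS,L}, and it is then also the exact reduction of a unitary group \cite{Davies}.

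Memory is described by the Nakajima-Zwanzig equation \cite{NZ}
\begin{equation}\label{NZ}
\dot\Lambda(t)=\cL_0\Lambda(t)+\int_0^tK(t-\tau)\Lambda(\tau)\,d\tau,\quad \Lambda(0)=\id .
\end{equation}
Here $\cL_0$ is the instantaneous part of the kernel, and both $\cL_0$ and $K(t)$ preserve Hermiticity and annihilate the trace. There are now two notions of admissibility. The kernel is {\em legitimate} if $\Lambda(t)$ is CPTP. We call it {\em realizable} if
\begin{equation}\label{real}
\Lambda(t)[\rho]=\Tr_E\big(e^{-iHt}\,\rho\ot|\Omega\>\<\Omega|\,e^{iHt}\big)
\end{equation}
for a self-adjoint $H$ on $\mathbb{C}^d\ot\mathcal{H}_E$ and a unit vector $\Omega$; mixed states are included by purification. It is {\em regularly realizable} if, in addition, every $\psi\ot\Omega$ has finite energy moments of all orders. Formula (\ref{real}) is the hypothesis from which (\ref{NZ}) is derived, and the convolution in (\ref{NZ}) reflects the time independence of $H$.

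Earlier work on kernels concerns legitimacy, which may fail even for natural choices \cite{BS,SL}. Semi-Markov processes provide legitimate examples \cite{Budini,BV}. Chru\'sci\'nski and Kossakowski \cite{CK} unified these and other constructions by means of a {\em legitimate pair}: CP maps $\{N(t),Q(t)\}$ with $N(0)=\id$ and
\begin{equation}\label{TR}
\Tr\,Q(t)[\rho]+\frac{d}{dt}\Tr\,N(t)[\rho]=0 .
\end{equation}
They proved that the solution of $\Lambda=N+\Lambda\ast Q$ is CPTP. Further classes were given in \cite{Vacchini,CK2,Lorenzo}, exact conditions for generalized Pauli channels in \cite{Siudzinska}, and other structural approaches in \cite{Reimer,Kryhin}.

Less is known about realizability. Dive, Mintert and Burgarth \cite{Dive} dilated every analytic dynamical map using a {\em time-dependent} Hamiltonian (see also \cite{vomEnde}). Burgarth, Facchi and Hillier \cite{BFH}, in the work closest to ours, removed the time dependence with Howland's clock \cite{Howland}. Their clock starts in a point-localized state, which is not a density operator. It is also known that dissipative semigroups need singular energy resources \cite{vomEnde2,Naka}. To our knowledge there has been no effective criterion for (\ref{real}).

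In this Letter we parametrize realizable kernels by a new kind of pair, again subject to one constraint. Compared with the condition of \cite{CK}, ours yields a Hamiltonian model in addition to complete positivity, and it is also necessary: it produces {\em all} regularly realizable analytic kernels on a finite interval (Theorem \ref{T1}). For short times it reduces to linear equations for Taylor coefficients (Theorem \ref{T2}). We then give explicit rank conditions, which also cover dissipative $\cL_0$ (Theorem \ref{T3}), and apply them to legitimate pairs. In contrast to the Markovian case, legitimacy does not imply realizability.

\vspace{.2cm}

{\em A class of realizable solutions.} --- Time runs over $I=[0,T]$ or $I=[0,\infty)$. Throughout, {\em smooth} means that derivatives of all orders exist and are bounded. The map determines the kernel through $\cL_0=\dot\Lambda(0)$ and the Volterra equation
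\begin{equation}\label{Volt}
K+K\ast\dot\Lambda=\ddot\Lambda-\cL_0\dot\Lambda .
\end{equation}
Hence we may speak of realizability of either object, and on $[0,T]$ one is smooth, or analytic, iff the other is.

A two-time matrix function is {\em Hermitian} if $G(s,t)^\dagger=G(t,s)$. It is {\em positive} if $\sum_{j,k}u_j^\dagger G(t_j,t_k)u_k\geq0$ for all finite families of times and vectors. A function $F(\tau)$ is {\em positive definite} if $F(t-s)$ is positive on $\rr^2$. By Schur's product theorem, multiplication by a positive scalar two-time function preserves positivity.

Suppose that (\ref{real}) holds and put $V(t)\psi=e^{-iHt}\psi\ot\Omega$. Then $V^\dagger(s)V(t)=F(t-s)$ depends only on the time difference. If $V(t)=\sum_aA_a(t)\ot e_a(t)$ with orthonormal $e_a(t)$, then
\begin{equation}\label{Kraus}
\Lambda(t)[\rho]=\sum_{a=0}^{r-1}A_a(t)\rho A_a^\dagger(t),
\end{equation}
and the overlaps $\Gamma_{ab}(s,t)=\<e_a(s)|e_b(t)\>$ satisfy
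\begin{equation}\label{COH}
(\partial_s+\partial_t)\sum_{a,b}\Gamma_{ab}(s,t)\,A_a^\dagger(s)A_b(t)=0 .
\end{equation}
At $s=t$ this is conservation of the trace, so (\ref{COH}) is a two-time counterpart of (\ref{TR}).

We call $\{A,\Gamma\}$ a {\em coherent pair} if the $A_a(t)$ are smooth with $A_a(0)=\delta_{a0}\one$, and $\Gamma$ is a smooth Hermitian solution of (\ref{COH}) with $\Gamma(t,t)=\one$ on some strip
$$\Sigma_\delta=\{(s,t)\in I^2:\ |t-s|\leq\delta\}.$$
The strip may be arbitrarily thin, and $\Gamma$ is {\em not} required to be positive, although a matrix of overlaps always is. The key observation is that positivity can be restored without spoiling (\ref{COH}).

\begin{Proposition}[Clock]\label{P1}
Let $I$ be $[0,T]$, $[0,\infty)$ or $\rr$. Let $G$ be continuous and Hermitian on $\Sigma_\delta$, smooth on each side of the diagonal, and let $G(t,t)\geq c\one$ with $c>0$. There is a continuous positive definite scalar function $\varphi$, with $\varphi(0)=1$ and support in $(-\delta,\delta)$, such that $\varphi(t-s)G(s,t)$, extended by zero, is positive on $I^2$. If $G$ is smooth on $\Sigma_\delta$, then $\varphi$ can be chosen smooth.
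\end{Proposition}
Proof: suppose first that $G$ is smooth. Passing to $G(s,s)^{-1/2}G(s,t)G(t,t)^{-1/2}$ we may assume that $G=\one+\Delta$ with $\Delta(t,t)=0$. Write $\Delta=(t-s)\Theta$, extend $\Theta$ smoothly to $\rr^2$ \cite{Stein}, and take the Hermitian part of $(t-s)\Theta$. This extends $\Delta$ to $\rr^2$, still vanishing on the diagonal.

Choose a real $\chi\in C_c^\infty(-\delta/2,\delta/2)$ with $\int\chi^2=1$ and a real $\eta\in C_c^\infty(\rr)$ equal to one on its support. For $x\in\rr$ write
\begin{align*}
\Delta_x(s,t)&=\eta(s-x)\Delta(s,t)\eta(t-x)\\
&=\iint\widehat\Delta_x(p,q)\,e^{-ips+iqt}\,dp\,dq .
\end{align*}
The derivatives of $\Delta$ are bounded, so $b(p,q)=\sup_x\|\widehat\Delta_x(p,q)\|$ decays faster than any power. We claim that there are numbers $R_n\geq2^n$ for which $w(p)=\prod_{n\geq1}(1+|p|/R_n)$ satisfies
\begin{equation}\label{weight}
\iint\big(\sqrt{w(p)w(q)}-1\big)\,b(p,q)\,dp\,dq\leq1 .
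\end{equation}
Indeed, the integral is zero for the empty product. By dominated convergence, one more factor raises it arbitrarily little if $R_n$ is large. We can thus keep it below one at every step, and monotone convergence gives (\ref{weight}).

The weight $w$ is even, obeys $w(p+q)\leq w(p)w(q)$, and grows faster than any power. Therefore
$$\varphi_1(\tau)=\frac1z\int\frac{e^{-i\xi\tau}}{w(\xi)}\,d\xi,\qquad z=\int\frac{d\xi}{w(\xi)},$$
is smooth and positive definite. For a vector-valued test function $u$ put $v(\xi)=w(\xi)^{-1/2}\int e^{-i\xi t}u(t)dt$. Then
\begin{multline}\label{form}
z\iint\varphi_1(t-s)\,u^\dagger(s)[\one+\Delta_x(s,t)]u(t)\,ds\,dt\\
=\|v\|_2^2+\iiint\mu\;v^\dagger(\xi-p)\widehat\Delta_x(p,q)v(\xi-q)\,d\xi\,dp\,dq,
\end{multline}
where $\mu=\sqrt{w(\xi-p)w(\xi-q)}/w(\xi)$. With $1$ in place of $\mu$ the triple integral vanishes, by Plancherel's theorem and $\Delta_x(t,t)=0$. So we may replace $\mu$ by $\mu-1$. Both $\mu$ and $1/\mu$ are at most $\sqrt{w(p)w(q)}$, whence $|\mu-1|\leq\sqrt{w(p)w(q)}-1$. By the Cauchy-Schwarz inequality in $\xi$ and (\ref{weight}), the triple integral has modulus at most $\|v\|_2^2$. Thus $\varphi_1(\one+\Delta_x)$ is positive for every $x$.

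Multiplying by $\chi(s-x)\chi(t-x)$ and integrating over $x$ shows that $\varphi_1\varphi_2(\one+\Delta)$ is positive, where $\varphi_2(\tau)=\int\chi(y)\chi(y+\tau)dy$. We take $\varphi=\varphi_1\varphi_2$.

In the general case let $G_+$ be a smooth extension of $G|_{s\leq t}$ and let $G_-(s,t)=G_+(t,s)^\dagger$. With $\tau=t-s$ one has $G=G_1+|\tau|G_2$, where $G_1=(G_++G_-)/2$ and $G_2=(G_+-G_-)/(2\tau)$ are smooth and Hermitian. Now
$$e^{-\lambda|\tau|}G=\frac12\sum_\pm(1\pm\lambda|\tau|)\,e^{-\lambda|\tau|}\,(G_1\pm G_2/\lambda).$$
The scalar factors have Fourier transforms $4\lambda^3/(\lambda^2+\xi^2)^2$ and $4\lambda\xi^2/(\lambda^2+\xi^2)^2$, so they are positive definite. For large $\lambda$ the smooth case applies to $G_1\pm G_2/\lambda$ and yields functions $\varphi_\pm$. Then $\varphi=e^{-\lambda|\tau|}\varphi_+\varphi_-$ has the required properties. $\Box$

Estimate (\ref{form}) is in the spirit of G\aa rding's inequality. Physically, $\varphi(\tau)$ is the overlap of two normalized states of a clock separated by a time $\tau$. By taking products, one $\varphi$ can serve any finite family of functions $G$. The next statement is the standard Kolmogorov-Naimark construction \cite{Nagy} in the form we need.

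\begin{Proposition}[Dilation]\label{P2}
Let $G$ be positive on $I^2$, with $G(t,t)$ diagonal, and suppose that
$$\sum_{a,b}G_{ab}(s,t)B_a^\dagger(s)B_b(t)=F(t-s),$$
where $F$ is continuous and positive definite on $\rr$. If $\Lambda(t)[\rho]=\sum_aG_{aa}(t,t)B_a(t)\rho B_a^\dagger(t)$ satisfies $\Lambda(0)=\id$, then it is realizable. It is regularly realizable if $F$ is smooth.
\end{Proposition}
Proof: write $G_{ab}(s,t)=\<e_a(s)|e_b(t)\>$ with vectors in a Hilbert space $\mathcal{H}_E$, and put $V(t)=\sum_aB_a(t)\ot e_a(t)$. Then $\Tr_E\,V(t)\rho V^\dagger(t)=\Lambda(t)[\rho]$ and $V^\dagger(s)V(t)=F(t-s)$. All Kraus operators of the identity map are multiples of $\one$, so $V(0)\psi=\psi\ot\Omega$.

By Naimark's theorem $F(\tau)=V_0^\dagger e^{-iH'\tau}V_0$, with $H'$ self-adjoint on a space $\mathcal{H}'$. The assignment $e^{-iH't}V_0\psi\mapsto V(t)\psi$, $t\in I$, preserves inner products. After enlarging $\mathcal{H}_E$, it extends to an isometry $U:\mathcal{H}'\to\mathbb{C}^d\ot\mathcal{H}_E$. Let $H=UH'U^\dagger$ on the range of $U$ and $H=0$ on its orthogonal complement. Then $V(t)=e^{-iHt}V(0)$. The characteristic function of the energy in the state $\psi\ot\Omega$ is $\<\psi|F(\tau)\psi\>$, and its smoothness implies that all moments are finite. $\Box$

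To state the main result write $\Lambda(t)[\rho]=\sum_{j,k}C_{jk}(t)\sigma_j\rho\sigma_k$, where $C(t)$ is the Choi matrix. If $K$ is analytic, then, as in \cite{Dive}, Rellich's theorem \cite{Kato} diagonalizes $C(t)$ analytically:
\begin{equation}\label{Rellich}
\Lambda(t)[\rho]=\sum_ac_a(t)E_a(t)\rho E_a^\dagger(t),\quad \Tr\,E_a^\dagger E_b=d\,\delta_{ab},
\end{equation}
with $c_a(0)=\delta_{a0}$ and $E_0(0)=\one$.

\begin{Theorem}\label{T1}
(a) Every coherent pair on $I$ defines, through (\ref{Kraus}) and (\ref{Volt}), a regularly realizable kernel.

(b) A kernel analytic on $[0,T]$ is regularly realizable if and only if $c_a=\alpha_a^2$ for real analytic functions $\alpha_a$, with $\alpha_0(0)=1$, and the operators $A_a=\alpha_aE_a$ can be completed to a coherent pair.
\end{Theorem}
Proof: (a) By (\ref{COH}) and for small $\delta$, the sum $\sum\Gamma_{ab}A_a^\dagger(s)A_b(t)$ equals $F(t-s)$, where $F$ is smooth on $[-\delta,\delta]$, $F(-\tau)=F(\tau)^\dagger$ and $F(0)=\one$. Apply Proposition \ref{P1} to $\Gamma$ on $I$ and to $F(t-s)$ on $\rr$, with a common smooth $\varphi$. Then $\varphi\Gamma$ and $\varphi F$ satisfy the assumptions of Proposition \ref{P2}. Since $\varphi(0)=1$, the map realized is exactly (\ref{Kraus}).

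(b) Only necessity remains. In a regular realization $V(t)$ is smooth, so $V(t)=\sum_aE_a(t)\ot v_a(t)$ with smooth vectors $v_a$. Comparison with (\ref{Rellich}) gives $\<v_a(t)|v_b(t)\>=c_a(t)\delta_{ab}$. Discard the indices with $c_a\equiv0$. Each remaining $c_a$ has finitely many zeros, all of finite order. At such a zero $t_0$ some derivative of $v_a$ is therefore nonzero. Hence $v_a=(t-t_0)^ku$ with $u$ smooth and $u(t_0)\neq0$, and the zero of $c_a$ has order $2k$.

It follows that $c_a$ has a real analytic square root $\alpha_a$, and that $e_a=v_a/\alpha_a$ is smooth on all of $[0,T]$, including the points where the Kraus rank drops. The $e_a(t)$ are orthonormal and $V=\sum_aA_a\ot e_a$, so their overlaps provide $\Gamma$. $\Box$

\vspace{.2cm}

{\em Short times.} --- Locally the criterion is algebraic. We use a theorem of Denef and Lipshitz \cite{DL}: if a system of convergent power series equations has a formal solution in variables $(\tau,s)$ in which some unknowns depend on the single variable $\tau$ only, then it has a convergent solution with the same dependence.

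\begin{Theorem}\label{T2}
An analytic kernel is regularly realizable on some interval $[0,T]$ if and only if the leading term of each nonzero $c_a$ is a positive multiple of an even power of $t$, and (\ref{COH}), with $A_a=\alpha_aE_a$ and $\Gamma(t,t)=\one$, has a solution in formal power series at $s=t=0$.
\end{Theorem}
Proof: for necessity take the Taylor series in Theorem \ref{T1}. Conversely, with $\tau=t-s$ and $\Gamma=\one+\tau\Theta$, the problem reads
$$\sum_{a,b}[\delta_{ab}+\tau\Theta_{ab}(\tau,s)]\,A_a^\dagger(s)A_b(s+\tau)=F(\tau)$$
for the unknowns $\Theta$ and $F$. The quoted theorem gives a convergent solution. If $\Gamma(s,t)$ solves (\ref{COH}), so does $\Gamma(t,s)^\dagger$. Their average defines a coherent pair near the origin. $\Box$

The lowest orders can be read off directly. In a regular model write $HV(0)=H_0\ot\Omega+\sum_kL_k\ot\Omega_k$, with $\Omega,\Omega_1,\ldots$ orthonormal. Differentiating (\ref{real}) twice gives $\cL_0=-i[H_0,\cdot\,]$ and
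\begin{equation}\label{K0}
K(0)[\rho]=\sum_k\big(2L_k\rho L_k^\dagger-\{L_k^\dagger L_k,\rho\}\big).
\end{equation}
Put $L_k=l_k+z_k\one$ with $l_k$ traceless. The Hamiltonian part of $K(0)$ is then the commutator with $\sum_k(\bar z_kl_k-z_kl_k^\dagger)$. It is thus confined to the span of the noise operators of $K(0)$ and their adjoints. Complete positivity imposes no such restriction.

\vspace{.2cm}

{\em Spanning conditions.} --- When there are enough Kraus operators the constraint can always be solved. Fix a unit of time, let $h(t)=1-e^{-t}$, and consider a trace-preserving map
\begin{equation}\label{Bform}
\Lambda(t)[\rho]=B_0(t)\rho B_0^\dagger(t)+h(t)^m\sum_{a=1}^{r-1}B_a(t)\rho B_a^\dagger(t),
\end{equation}
with smooth $B_a$ and $B_0(0)=\one$. Dissipation starts linearly for $m=1$ and quadratically for $m=2$. For an $r\times r$ matrix $g$ define
$$M_{s,t}[g]=\sum_{a,b}g_{ab}B_a^\dagger(s)B_b(t).$$

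\begin{Theorem}\label{T3}
Suppose that the products $B_a^\dagger(t)B_b(t)$ span $M_d$ for all $t\in I$. If $I=[0,\infty)$, suppose also that $M_{t,t}$ has a uniformly bounded right inverse.

(a) For $m=1$ the kernel is realizable.

(b) For $m=2$ it is regularly realizable, provided the operators $B_a(0)$ and $B_a^\dagger(0)$ together span $M_d$.
\end{Theorem}
Proof: on a thin strip $M_{s,t}$ has the smooth right inverse $M^+=M^*(MM^*)^{-1}$. Note that $M_{s,t}[g]^\dagger=M_{t,s}[g^\dagger]$. Let $P$ be the projection onto the index $0$.

(a) The function $\kappa(s,t)=\min\{h(s),h(t)\}$ is positive, being a Brownian covariance. For $s\leq t$ the difference $B_0(t-s)-M_{s,t}[P+\kappa(\one-P)]$ is smooth and vanishes at $s=0$ and at $s=t$. It therefore equals $\kappa\,(t-s)Y$ with $Y$ smooth. Put $\Delta=(t-s)M^+[Y]$ for $s\leq t$, extend it by Hermiticity, and let
\begin{align*}
G&=P+\kappa(\one-P)+\kappa\Delta\\
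&=(1-\kappa/2)P+\kappa\,(\one-P/2+\Delta).
\end{align*}
Then $M_{s,t}[G]=F(t-s)$, where $F(\tau)=B_0(\tau)=F(-\tau)^\dagger$ for $\tau\geq0$. Proposition \ref{P1} applies to the three functions $1-\kappa/2$, $\one-P/2+\Delta$ and $F(t-s)$. With a common $\varphi$, the function $\varphi G$ is positive and $\varphi F$ is positive definite. Since $G(t,t)=P+h(t)(\one-P)$, Proposition \ref{P2} gives the claim.

(b) Here $F$ has to be smooth at $\tau=0$. Extend the $B_a$ smoothly to negative times. Trace preservation makes $\dot B_0(0)$ anti-Hermitian, so
$$B_0^\dagger(-\tau)-B_0(\tau)=\tau^2Z(\tau),\qquad Z(-\tau)^\dagger=-Z(\tau),$$
with $Z$ smooth. By the additional assumption, the equation
$$\sum_b\big[x_b(\tau)B_b(\tau)-y_b(\tau)B_b^\dagger(-\tau)\big]=Z(\tau)$$
has a smooth scalar solution $(x,y)$ near zero. Another solution is $(\bar y(-\tau),\bar x(-\tau))$, so by averaging we may assume $y(\tau)=\bar x(-\tau)$. Then
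$$F(\tau)=B_0(\tau)+\tau^2\sum_bx_b(\tau)B_b(\tau)$$
obeys $F(-\tau)=F(\tau)^\dagger$. Cut the $x_b$ off to compact support and shrink $\delta$ so that this identity holds for $|\tau|\leq\delta$.

Let $X(s,t)$ have the single nonzero row $X_{0b}=t(t-s)x_b(t)$. With $\kappa=h(s)h(t)$ put
$$G_0=P+\kappa(\one-P)+X(s,t)+X(t,s)^\dagger .$$
The smooth Hermitian function $F(t-s)-M_{s,t}[G_0]$ vanishes on the three lines $s=0$, $t=0$ and $s=t$. Hence it equals $\kappa\,(t-s)Y$ with $Y$ smooth. If $\Delta$ is the Hermitian part of $(t-s)M^+[Y]$, then $G=G_0+\kappa\Delta$ satisfies $M_{s,t}[G]=F(t-s)$.

Finally, let $D={\rm diag}(1,h,\ldots,h)$. The matrix $\Gamma=D(s)^{-1}GD(t)^{-1}$ is smooth and equals $\one$ on the diagonal. Together with $A_a=D_{aa}B_a$ it forms a coherent pair. $\Box$

\begin{Corollary}[Full rank]\label{C1}
Let $\Lambda$ be smooth and let $C(t)\geq c\,h(t)^m\one$ on $I$, with $c>0$. If $m=1$, the kernel is realizable. If $m=2$ and $\cL_0$ is Hamiltonian, it is regularly realizable.
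\end{Corollary}
Proof: $C_{00}$ is bounded away from zero. Its Schur complement $S_{jk}=C_{jk}-C_{j0}C_{0k}/C_{00}$, $j,k\geq1$, satisfies $S\geq c\,h^m\one$ and $S=t\,\gamma[\cL_0]+O(t^2)$. For Hamiltonian $\cL_0$, the expansion $\Lambda=e^{\cL_0t}+\frac12t^2K(0)+O(t^3)$ gives $S=\frac12t^2\gamma[K(0)]+O(t^3)$. In both cases $S=h^mS_1$ with smooth $S_1\geq c\one$. Thus (\ref{Bform}) holds with
$$B_0=C_{00}^{-1/2}\sum_{j\geq0}C_{j0}\sigma_j,\qquad B_a=\sum_{j\geq1}(S_1^{1/2})_{ja}\sigma_j .$$
These operators form a basis of $M_d$, uniformly in $t$, so Theorem \ref{T3} applies. $\Box$

By the same expansions, on $[0,T]$ the assumed bound means simply that $C(t)>0$ for $t>0$ and that $\gamma[\cL_0]>0$, respectively $\gamma[K(0)]>0$.

\vspace{.2cm}

{\em Legitimate pairs.} --- We can now strengthen the conclusion of \cite{CK} under a condition which involves the pair only at $t=0$.

\begin{Proposition}[Nondegenerate jumps]\label{P3}
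Let $\{N,Q\}$ be a smooth legitimate pair on $[0,T]$. If $Q(0)$ has a strictly positive Choi matrix, the kernel is realizable. If $Q(0)=0$, $\dot N(0)$ is Hamiltonian and $\dot Q(0)$ has a strictly positive Choi matrix, the kernel is regularly realizable.
\end{Proposition}
Proof: set $m=1$ in the first case and $m=2$ in the second, and let $\mathcal{D}[\rho]=\one\,\Tr\rho$. In the CP order, $Q(u)\geq c\,u^{m-1}\mathcal{D}$ for $u\leq\epsilon$, with some $c,\epsilon>0$. Since $\Lambda\geq\Lambda\ast Q$, the map $\Lambda(t)$ dominates $\rho\mapsto R(t)\Tr\rho$, where
$$R(t)=c\int_0^{\min(t,\epsilon)}u^{m-1}\Lambda(t-u)[\one]\,du .$$
If $t_*$ were the first time at which $\Lambda(t)[\one]$ is singular, we would have $\Lambda(t_*)[\one]\geq d\,R(t_*)>0$, a contradiction. So $\Lambda(t)[\one]$ is bounded below on $[0,T]$, and $R(t)\geq c'h(t)^m\one$ with $c'>0$. As $\cL_0=\dot N(0)+Q(0)$, Corollary \ref{C1} applies. $\Box$

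\begin{Proposition}[Closure]\label{P4}
A smooth kernel on $[0,T]$ is legitimate if and only if $(\cL_0,K)$ is a uniform limit of realizable kernels. If $\cL_0$ is Hamiltonian, these may be taken to come from coherent pairs.
\end{Proposition}
Proof: legitimacy survives limits. Conversely, Corollary \ref{C1} applies to $e^{-\epsilon t^m}\Lambda(t)+(1-e^{-\epsilon t^m})\mathcal{D}/d$, with $m=2$ if $\cL_0$ is Hamiltonian and $m=1$ otherwise. By (\ref{Volt}) the kernels converge as $\epsilon\to0$. $\Box$

\vspace{.2cm}

{\em Gauge transformations and rank thresholds.} --- The assumptions of Theorem \ref{T3} hold on a short interval whenever they hold at $t=0$. Each says that some minor is nonzero, so one example shows that it holds for almost all $B_1(0),\ldots,B_{r-1}(0)$.

For $r\geq d$, the operators $|0\>\<a|$, $a=0,\ldots,d-1$, have spanning products. This remains true after a small perturbation making $B_0$ invertible, followed by right multiplication by $B_0^{-1}$. For $2r-1\geq d^2$, the additional assumption in (b) is met by using the $\sigma_j$, $j\geq1$, as real and imaginary parts of the $B_a(0)$. Hence, for short times, a generic map (\ref{Bform}) is
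\begin{equation}\label{thr}
\begin{array}{ll}
\text{realizable} & \text{if } m=1,\ r\geq d,\\
\text{regularly realizable} & \text{if } m=2,\ 2r-1\geq d^2 .
\end{array}
\end{equation}

Both thresholds are sharp. To see this we use a unitary case of the gauge transformations of \cite{CK},
\begin{equation}\label{gauge}
\Lambda_\theta(t)[\rho]=e^{-i\theta(t)X}\Lambda(t)[\rho]\,e^{i\theta(t)X},
\end{equation}
with $X$ Hermitian and $\theta$ real analytic, $\theta(0)=0$. They preserve legitimacy, the Kraus rank and the form (\ref{Bform}).

Let $m=2$ and $2r-1<d^2$. The noise operators of $K(0)$ are the traceless parts of the $B_a(0)$, so together with their adjoints and $\one$ they span a proper subspace of $M_d$. The choice $\theta=t^2$ adds $-2i[X,\cdot\,]$ to $K(0)$. By (\ref{K0}), $\Lambda_\theta$ is not regularly realizable for any $X$ outside a proper affine subspace. Below the first threshold the obstruction holds with no assumption on the energy.

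\begin{Proposition}[Low rank]\label{P5}
Let $\Lambda$ be an analytic dynamical map on $[0,T]$ of Kraus rank at most $r<d$. There is an $X$ such that $\Lambda_\theta$ is not realizable for any $\theta$ outside a finite-dimensional space of functions.
\end{Proposition}
Proof: let $A_a=\sqrt{c_a}E_a$ and $\mathcal{S}(t)={\rm span}\{A_a^\dagger(t)A_b(t)\}$, so that $\dim\mathcal{S}(t)\leq r^2<d^2$. Choose an open interval $J$ on which $\Lambda(t)$ is invertible, the nonzero $c_a$ do not vanish, and $\dim\mathcal{S}(t)$ is constant. After shrinking $J$, there is a Hermitian $X$ with $\Lambda^*(t)[X]\notin\mathcal{S}(t)$ on $J$, where $\Lambda^*$ is the dual map.

A realization of $\Lambda_\theta$ has $V=\sum_aA_a'\ot e_a$ on $J$, with $A_a'=e^{-i\theta X}A_a$ and continuous orthonormal $e_a$. Thus
$$F(\tau)=\sum_{a,b}\<e_a(t)|e_b(t+\tau)\>\,A_a'^\dagger(t)A_b'(t+\tau).$$
Expand $A_b'(t+\tau)$ to first order. As $\tau\to0$, the quotient $F(\tau)/\tau$ converges modulo $\mathcal{S}(t)$ to $\sum_aA_a'^\dagger\dot A_a'$, for every $t\in J$. The intersection of all the $\mathcal{S}(t)$ equals that of finitely many of them. So $F(\tau)/\tau$ converges modulo this intersection to a constant matrix $Y$, and
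\begin{equation}\label{HKS}
\sum_aA_a^\dagger\dot A_a-i\dot\theta\,\Lambda^*(t)[X]-Y\in\mathcal{S}(t),\qquad t\in J .
\end{equation}
The pairs $(\theta,Y)$ obeying (\ref{HKS}) form an affine space. In it $Y$ determines $\dot\theta$ on $J$, and hence $\theta$. The space is therefore finite-dimensional. $\Box$

Up to the constant $Y$, relation (\ref{HKS}) is the Hamiltonian-in-Kraus-span condition of quantum metrology \cite{FI,ZJ}.

\vspace{.2cm}

{\em Quantum semi-Markov evolution.} --- The difference between the two notions of admissibility is visible already for a decaying qubit.

\begin{Example}\label{E1}
Let $f\geq0$ be a nonzero analytic waiting time density, with survival probability $g(t)=1-\int_0^tf>0$ on $[0,T]$. Put $u=\sqrt g$, $A_0=|0\>\<0|+u|1\>\<1|$ and $\sigma_-=|0\>\<1|$. The kernel of the legitimate pair
$$N(t)[\rho]=A_0(t)\rho A_0(t),\qquad Q(t)[\rho]=f(t)\,\sigma_-\rho\,\sigma_-^\dagger$$
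is (i) realizable if $f(0)>0$; (ii) not realizable on any interval $[0,T]$ if $f(0)=\dot f(0)=0$; (iii) regularly realizable iff $\dot f(0)>0$ and the Taylor series of $f$ is odd.
\end{Example}

The map has Kraus operators $A_0$ and $A_1=\alpha\sigma_-$, with $\alpha=\sqrt{1-g}$. The four products formed from $A_0$ and $\sigma_-$ span $M_2$, so (i) follows from Theorem \ref{T3}(a).

In any realization $V=A_0\ot e_0+A_1\ot e_1$ with unit vectors $e_a$. The diagonal entries of $F(t-s)$ are $F_{00}(t-s)=\<e_0(s)|e_0(t)\>$ and
\begin{align*}
F_{11}(t-s)={}&u(s)u(t)F_{00}(t-s)\\
&+\alpha(s)\alpha(t)\<e_1(s)|e_1(t)\>.
\end{align*}
Setting $s=0$ gives $F_{11}(\tau)=u(\tau)F_{00}(\tau)$ for $\tau\geq0$. Therefore, for $s\leq t$,
\begin{equation}\label{ineq}
|F_{00}(t-s)|\;|u(t-s)-u(s)u(t)|\leq\alpha(s)\alpha(t).
\end{equation}
In case (ii), $\dot u(0)=0$ and $\alpha(s)=O(s^{3/2})$. Dividing (\ref{ineq}) by $s$ and letting $s\to0$ gives $F_{00}(t)\dot u(t)=0$. Since $F_{00}$ is continuous and $F_{00}(0)=1$, the density $f$ vanishes near zero, a contradiction.

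In a regular realization $\cL_0$ is Hamiltonian, so $f(0)=0$, and then $\dot f(0)>0$ by (ii). Moreover $F_{11}(\tau)/F_{00}(\tau)=u(|\tau|)$ must be smooth at zero, so $u$ is even and $f$ is odd. Conversely, under these conditions $\alpha$ is analytic and its only zero is a simple one at the origin. The function $u(t-s)-u(s)u(t)$ vanishes on both axes, so
$$\Gamma={\rm diag}\Big(1,\ \frac{u(t-s)-u(s)u(t)}{\alpha(s)\alpha(t)}\Big)$$
is smooth on a strip and solves (\ref{COH}). This proves (iii).

In particular, the Erlang density $f=\frac12t^2e^{-t}$ gives an analytic, CP-divisible evolution that no time-independent Hamiltonian can produce from a product state. It has the form (\ref{Bform}) with $m=3$ and spanning products, so Theorem \ref{T3}(a) does not extend to $m=3$.

\vspace{.2cm}

{\em Mixtures of channels.} --- A slow onset is not an obstruction by itself. Let $\Lambda(t)=\sum_n\alpha_n(t)^2\mathcal{E}_n$ be a finite convex combination of fixed channels, with $\mathcal{E}_0=\id$ and smooth real $\alpha_n$, $\alpha_n(0)=\delta_{n0}$. Take for the $A_a$ the Kraus operators of the $\mathcal{E}_n$ multiplied by $\alpha_n$. Then
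$$\Gamma(s,t)=\Big[\sum_n\alpha_n(s)\alpha_n(t)\Big]^{-1}\one$$
solves (\ref{COH}) near the diagonal. By Theorem \ref{T1}, a Pauli evolution with analytic probabilities is therefore regularly realizable on $[0,T]$ iff every probability is the square of a real analytic function.

The choice $\alpha_0=\cos(\omega t/2)$, $\alpha_1=\sin(\omega t/2)$ with $\mathcal{E}_1^2=\mathcal{E}_1$ gives
$$K(t)=\tfrac12\omega^2\cos(\omega t/\sqrt2)\,(\mathcal{E}_1-\id).$$
This kernel was used in \cite{CK} to show that the conditions given there are not necessary. It comes from a coherent pair on the whole half-line.

\vspace{.2cm}

{\em Conclusions.} --- Coherent pairs parametrize all analytic kernels which arise, on a finite interval, from a time-independent Hamiltonian with finite energy moments. Beyond the existence of analytic Kraus operators, the only requirement is the linear equation (\ref{COH}). Two-time positivity imposes nothing further, because a clock in a normalizable state can supply it with no error in the reduced dynamics. Legitimate kernels form the closure of the realizable ones. The two classes agree for nondegenerate noise and differ at low Kraus rank, with the thresholds (\ref{thr}).

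These results have limits. For a given kernel they do not shorten the test of complete positivity, which enters through the eigenvalues $c_a$. The Hamiltonians constructed here are in general not bounded below. When energy moments may diverge, we have sufficient conditions and obstructions but no complete linear criterion. Finding one, and determining what a ground state adds to (\ref{COH}), remain open problems.

\end{document}
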